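\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cyc}{\mathcal{C}}
\newcommand{\reg}{\mathrm{reg}}

\title{Endomorphisms of compact K\"ahler varieties and the rational quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the rational quotient of a normal compact K\"ahler variety has a model to which every surjective endomorphism descends holomorphically. This answers a question of Matsumura and Zhong. As an application we obtain a structure theorem for int-amplified endomorphisms which needs no assumption on the singularities beyond normality.
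\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A surjective endomorphism $f$ of a normal compact K\"ahler variety $X$ is int-amplified if $f^*\omega-\omega$ is a K\"ahler class for some K\"ahler class $\omega$. For projective varieties these maps are studied by separating the rationally connected part of $X$ from the non-uniruled part (\cite{NZ10}, \cite{Men20}). This rests on a theorem of Nakayama \cite[Thm.~4.19]{Nak10}: the base of the rational quotient, or MRC fibration, can be chosen so that $f$ induces a morphism on it. His proof uses intersection sheaves of ample line bundles. For K\"ahler varieties the problem has remained open.

\begin{question}\cite[Question 1.10]{MZ26a}\label{question}
Let $f$ be a surjective endomorphism of a klt compact K\"ahler variety $X$. Are there an MRC fibration $\pi:X\dashrightarrow Y$, a surjective endomorphism $g$ of $Y$ and an integer $s>0$ such that $\pi\circ f^s=g\circ\pi$?
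\end{question}

We give an affirmative answer. One does not need the klt hypothesis or an iterate, and a single model works for all endomorphisms.

\begin{theorem}\label{thmdescent}
Let $X$ be a normal compact K\"ahler variety. There is a model $\pi:X\dashrightarrow Y$ of the rational quotient, with $Y$ a normal compact K\"ahler variety, such that the following holds.
\begin{enumerate}
\item The graph of $\pi$ is equidimensional over $Y$.
\item For every surjective endomorphism $f$ of $X$ there is a unique holomorphic map $g:Y\to Y$ with $\pi\circ f=g\circ\pi$.
\item The map $g$ is finite, surjective and \'etale in codimension one.
\end{enumerate}
\end{theorem}

The model is the analytic counterpart of Nakayama's Chow reduction. The proof of (2) is short. The direct image of a general fibre is a fixed multiple of another fibre, and on the normalised parameter space one can divide by this multiple. The argument applies to any meromorphic fibration preserved by $f$, cf.\ proposition \ref{propdescent}.

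The construction says nothing about the singularities of $Y$. In the int-amplified case we can determine $Y$ nevertheless.

\begin{theorem}\label{thmbase}
In the situation of theorem \ref{thmdescent}, suppose that $f$ is int-amplified. Then $Y\simeq T/G$, where $T$ is a complex torus and $G$ is a finite group acting freely in codimension one. One can choose $T$ so that $g$ lifts to an affine map $g_T:T\to T$ all of whose eigenvalues have modulus greater than one.
\end{theorem}

Equidimensionality allows us to pull the cover $T\to Y$ back to $X$ without ramifying along a divisor. This yields the following description of $X$.

\begin{theorem}\label{thmstructure}
Let $X$ be a normal compact K\"ahler variety with an int-amplified endomorphism $f$, and let $T$ be the torus of theorem \ref{thmbase}. There are morphisms of normal compact K\"ahler varieties
\[
X\longleftarrow X'\overset{p'}{\longleftarrow}\Gamma'\overset{q'}{\longrightarrow}T
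\]
with the following properties.
\begin{enumerate}
\item The map $X'\to X$ is a quasi-\'etale cover and $p'$ is bimeromorphic. The endomorphism $f$ lifts to $X'$ and $\Gamma'$, compatibly with $g_T$.
\item The map $q'$ is flat. All its fibres are irreducible, normal and rationally connected.
\item If $X$ is klt, or if $T$ contains no compact curve, then $p'$ is an isomorphism and $\pi:X\to Y$ is an equidimensional morphism.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corpi1}
Let $X$ be a normal compact K\"ahler variety with an int-amplified endomorphism. If $\pi_1(X_\reg)$ is finite, then $X$ is rationally connected, and in particular Moishezon.
\end{corollary}

For projective varieties, structure theorems of this form are due to Nakayama and Zhang \cite{NZ10} and Greb, Kebekus and Peternell \cite{GKP16} in the polarised case, and to Meng \cite{Men20} in general. We follow \cite{NZ10} in proving that first $c_1$ and then $c_2$ of the base vanishes, and in using backward orbits to pass from the general fibre to all fibres. Int-amplified endomorphisms of K\"ahler spaces were studied by Zhong \cite{Zho21}. Recently Matsumura and Zhong (\cite{MZ26a}, \cite{MZ26b}) constructed the fibration onto a torus from the pseudoeffectivity of the tangent sheaf. They do so for quotient singularities, and for klt singularities using minimal models in numerical dimension zero. Thus the main novelty in theorems \ref{thmbase} and \ref{thmstructure} is that $X$ is only assumed to be normal. Our proof uses neither minimal models nor the positivity of the tangent sheaf.

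\section{Notation and basic results}

A variety is an irreducible and reduced complex space. Endomorphisms are holomorphic. A quasi-\'etale cover is a finite surjective morphism of normal varieties which is \'etale in codimension one. By purity of the branch locus it is \'etale over the smooth locus. A compact variety is called uniruled or rationally connected if a resolution has this property.

For K\"ahler spaces we refer to \cite{Var89}. Classes of type $(1,1)$ are taken in the Bott--Chern group $H^{1,1}_{BC}$ of forms with local potentials. The pull-back of a K\"ahler class by a finite morphism of compact spaces is a K\"ahler class \cite{Vaj96}. Resolutions are always chosen to be K\"ahler.

Intersection numbers, nefness, bigness and pseudoeffectivity are understood after pull-back to a resolution. The pull-back of a K\"ahler class is nef and big. We will often use two standard facts on a compact K\"ahler manifold of dimension $n$. First, the product of a pseudoeffective class with $n-1$ nef classes is non-negative. Second, if $\omega$ is big and $\alpha$ is any real $(1,1)$-class, then $C\omega-\alpha$ is pseudoeffective for $C\gg0$.

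If $f$ is a surjective endomorphism of $X$ and $\mu:\tilde X\to X$ is a resolution, we can resolve the induced meromorphic self-map of $\tilde X$. We get a compact K\"ahler manifold $W$ and surjective morphisms
\begin{equation}\label{eqgraph}
a,b:W\to\tilde X,\qquad \mu\circ b=f\circ\mu\circ a,
\end{equation}
where $a$ is bimeromorphic. The next lemma is well known.

\begin{lemma}\label{lemfinite}
A surjective endomorphism $f$ of a normal compact K\"ahler variety $X$ is finite.
\end{lemma}

\begin{proof}
Set $V:=\mu^*H^{1,1}_{BC}(X)\subset H^2(\tilde X,\R)$. We have $a^*\mu^*f^*\alpha=b^*\mu^*\alpha$, and both $a^*$ and $b^*$ are injective. So $f^*$ induces an injective, hence bijective, endomorphism of $V$. In particular a K\"ahler class $\omega$ satisfies $\mu^*\omega=\mu^*f^*\alpha$ for some $\alpha$.

Suppose that $f$ contracts a subvariety $Z$ of dimension $e>0$ to a point. Let $\tilde Z\subset\tilde X$ be a subvariety mapping onto $Z$, and let $\tilde\omega$ be a K\"ahler class on $\tilde X$. Then $(\mu^*\omega)^e\cdot\tilde\omega^{\dim\tilde Z-e}\cdot\tilde Z>0$. But $\mu^*f^*\alpha$ is zero on $\tilde Z$, a contradiction.
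\end{proof}

A meromorphic fibration $\phi:X\dashrightarrow B$ is a dominant meromorphic map of compact varieties whose graph has irreducible general fibre over $B$. We identify this fibre with its image in $X$. We say that $f$ preserves $\phi$ if $\phi\circ f=\beta\circ\phi$ for some meromorphic map $\beta:B\dashrightarrow B$.

The rational quotient of a compact K\"ahler manifold is an almost holomorphic fibration with rationally connected general fibre, such that a rational curve through a very general point lies in a fibre (\cite{Cam81}, \cite{Cam04}). Its base is unique up to bimeromorphic equivalence and is not uniruled (\cite{GHS03}, \cite{Cam04}). The rational quotient of a singular $X$ is by definition the one induced by a resolution. It is preserved by every surjective endomorphism, since the image of a very general fibre is a rationally connected subvariety through a very general point. If one model is almost holomorphic on $X$, then so are all the others. In the klt case we therefore recover the MRC fibrations of question \ref{question}.

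We denote by $\cyc_r(X)$ the Barlet space of compact $r$-dimensional cycles of $X$. We need the following properties.
\begin{itemize}
\item[(C1)] Addition of cycles is holomorphic, and so is the direct image map $f_*:\cyc_r(X)\to\cyc_r(X)$ (\cite{Bar75}, \cite{BM19}).
\item[(C2)] If $\phi:X\dashrightarrow B$ is a meromorphic fibration of relative dimension $r$, sending a general point of $B$ to its fibre defines a meromorphic map $B\dashrightarrow\cyc_r(X)$. This is geometric flattening, cf.\ \cite{Cam81}.
\item[(C3)] If $X$ is K\"ahler, the normalisation of a compact subvariety of $\cyc_r(X)$ is K\"ahler (\cite{Var89}, \cite{BV89}).
\end{itemize}

Finally we state the three results on canonical classes that we will use.

\begin{theorem}\cite{Ou25}\label{thmou}
A compact K\"ahler manifold which is not uniruled has pseudoeffective canonical class.
\end{theorem}

\begin{theorem}(\cite{Wan21}; \cite{CKP12} in the projective case)\label{thmeffective}
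If the canonical class of a compact K\"ahler manifold is cohomologous to an effective $\Q$-divisor, then some pluricanonical system is non-empty.
\end{theorem}

Let $Y$ be a compact klt K\"ahler variety of dimension $m\geq2$. Its orbifold second Chern class $\tilde c_2(Y)$ is a linear form on $H^{2m-4}(Y,\R)$. For a quasi-\'etale cover $g:Y'\to Y$ it satisfies
\begin{equation}\label{eqc2}
\tilde c_2(Y')\cdot g^*u=(\deg g)\ \tilde c_2(Y)\cdot u,
\end{equation}
see \cite[\S5]{GK20}.

\begin{theorem}\cite{CGG24}\label{thmcgg}
Suppose that $c_1(Y)=0$ and that $\tilde c_2(Y)\cdot\eta^{m-2}=0$ for some K\"ahler class $\eta$. Then $Y$ is the quotient of a complex torus by a finite group acting freely in codimension one.
\end{theorem}

\section{The cycle model of a fibration}

In this section we construct the model $Y$ and prove theorem \ref{thmdescent}. The main point is proposition \ref{propdescent}, which has nothing to do with rational curves.

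Let $X$ be a normal compact K\"ahler variety and $\phi:X\dashrightarrow B$ a meromorphic fibration of relative dimension $r$. Let $Y_0\subset\cyc_r(X)$ be the image of the meromorphic map (C2), and let $\nu:Y\to Y_0$ be its normalisation. Distinct general points of $B$ have distinct fibres, so $Y$ is bimeromorphic to $B$. By (C3) it is K\"ahler. We call the induced map $\pi:X\dashrightarrow Y$ the \emph{cycle model} of $\phi$.

Write $F_y$ for the cycle $\nu(y)$, and set
\[
\Gamma_0:=\{(y,x)\in Y\times X\mid x\in\operatorname{Supp}F_y\}.
\]
The projection $\Gamma_0\to Y$ is open, its fibres have pure dimension $r$, and its general fibre is irreducible. Hence $\Gamma_0$ is irreducible, and it is the graph of $\pi$. Let $\Gamma$ be its normalisation, with projections
\[
p:\Gamma\to X,\qquad q:\Gamma\to Y.
\]
The variety $\Gamma$ is finite over $Y\times X$, hence K\"ahler. The map $p$ is bimeromorphic. The map $q$ is equidimensional, and its fibres are connected since $Y$ is normal.

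\begin{proposition}\label{propdescent}
Let $f$ be a surjective endomorphism of $X$ which preserves $\phi$. Then there are unique surjective endomorphisms $g$ of $Y$ and $h$ of $\Gamma$ such that
\[
p\circ h=f\circ p,\qquad q\circ h=g\circ q.
\]
Moreover $d:=\deg f/\deg g$ is an integer, and
\begin{equation}\label{eqcycles}
f_*F_y=d\,F_{g(y)}\qquad\text{for every }y\in Y.
\end{equation}
\end{proposition}

\begin{proof}
By hypothesis there is a meromorphic map $\beta:Y\dashrightarrow Y$ with $\pi\circ f=\beta\circ\pi$. It is dominant because $f$ is surjective. For general $y$ the cycles $F_y$ and $F_{\beta(y)}$ are therefore irreducible and reduced, and $f(F_y)\subset F_{\beta(y)}$. Since $f$ is finite by lemma \ref{lemfinite}, this inclusion is an equality. The degree $d$ of $F_y\to F_{\beta(y)}$ is independent of the general point $y$. Counting the preimages of a general point of $X$ gives $\deg f=d\cdot\deg\beta$.

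By (C1) we have two holomorphic maps
\[
u,v:Y\to\cyc_r(X),\qquad u(y):=d\,F_y,\qquad v(y):=f_*F_y,
\]
and we have just seen that $v=u\circ\beta$ on a dense open set.

Multiplication by $d$ is injective on cycles, so $u$ has the same fibres as $\nu$. Thus $u$ is finite and generically injective. As $Y$ is normal, $u$ is the normalisation of the compact variety $Y_d:=u(Y)$. Since $\beta$ is dominant and $Y$ is compact, we also have $v(Y)=Y_d$. A surjective morphism from a normal variety factors through the normalisation of its target. So there is a surjective holomorphic map $g:Y\to Y$ with $u\circ g=v$. This is \eqref{eqcycles}, and $g=\beta$ because $u$ is generically injective.

By \eqref{eqcycles} the map $g\times f$ sends $\Gamma_0$ into itself. It is finite by lemma \ref{lemfinite}, so it maps $\Gamma_0$ onto itself and lifts to the normalisation. This gives $h$. Both $g$ and $h$ are determined on a dense open set, hence unique.
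\end{proof}

{\bf Remark.} The proposition also applies to the algebraic reduction, since $f^*$ preserves the field of meromorphic functions. So the algebraic reduction of $X$ has a normal Moishezon model to which all surjective endomorphisms descend.

\medskip

Let $Y$ be a normal compact K\"ahler variety of dimension $m\geq1$ with a resolution $\mu:\tilde Y\to Y$. For a K\"ahler class $\eta$ on $Y$ we set
\[
K_Y\cdot\eta^{m-1}:=K_{\tilde Y}\cdot(\mu^*\eta)^{m-1}.
\]
Exceptional divisors have degree zero against $(\mu^*\eta)^{m-1}$, so this number does not depend on the resolution.

\begin{lemma}\label{lemramification}
Suppose that $Y$ is not uniruled, and let $g$ be a surjective endomorphism of $Y$. Then $g$ is quasi-\'etale, and every K\"ahler class $\eta$ satisfies
\begin{equation}\label{eqcanonical}
K_Y\cdot(g^*\eta)^{m-1}\geq(\deg g)\ K_Y\cdot\eta^{m-1}\geq0.
\end{equation}
\end{lemma}

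\begin{proof}
Take $a,b:W\to\tilde Y$ as in \eqref{eqgraph}. Then $\mu\circ a$ is a resolution of $Y$, and
\[
K_W=b^*K_{\tilde Y}+R_b
\]
with $R_b$ effective. Intersecting with the $(m-1)$-th power of $b^*\mu^*\eta=a^*\mu^*g^*\eta$ gives the first inequality in \eqref{eqcanonical}. The second follows from theorem \ref{thmou}.

Since $g$ is finite, $R_b$ contains the strict transform of the ramification divisor $R_g$, with its multiplicities. The class $b^*K_{\tilde Y}$ is pseudoeffective, so intersecting with $(a^*\mu^*\eta)^{m-1}$ gives $K_Y\cdot\eta^{m-1}\geq R_g\cdot\eta^{m-1}$. We apply this to the iterate $g^k$ and obtain
\[
K_Y\cdot\eta^{m-1}\geq\sum_{i=0}^{k-1}(g^i)^*R_g\cdot\eta^{m-1}\qquad\text{for all }k.
\]
By Lelong's inequality the volumes of the prime divisors of $Y$ are bounded below by a positive constant. If $R_g$ were non-zero, the right hand side would be unbounded. Hence $R_g=0$.
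\end{proof}

\begin{proof}[Proof of theorem \ref{thmdescent}]
Let $\pi:X\dashrightarrow Y$ be the cycle model of the rational quotient. Statement (1) holds by construction and (2) follows from proposition \ref{propdescent}. Since $Y$ is not uniruled, (3) follows from lemmas \ref{lemfinite} and \ref{lemramification}.
\end{proof}

\section{The int-amplified case}

We keep the notation of the preceding proof and suppose that $f$ is int-amplified. Set $m:=\dim Y$. We may assume $m\geq1$. Rather than transport a K\"ahler class from $X$ to the singular variety $Y$, we transport an estimate on intersection numbers.

\begin{lemma}\label{lemgrowth}
Let $\eta$ be a K\"ahler class on $Y$, and set $\eta_k:=(g^k)^*\eta$. For $1\leq j\leq m$ we have
\[
\lim_{k\to\infty}\frac{\eta_k^{m-j}\cdot\eta^j}{(\deg g)^k}=0.
\]
\end{lemma}

\begin{proof}
Let $\omega$ be a K\"ahler class on $X$ such that $f^*\omega-\omega$ is K\"ahler. Then $f^*\omega-\lambda\omega$ is K\"ahler for some $\lambda>1$. With $\omega_k:=(f^k)^*\omega$, induction shows that $\omega_k-\lambda^k\omega$ is nef. Since $p^*\omega$ is big, we can fix $C>0$ such that $Cp^*\omega-q^*\eta$ is pseudoeffective. Then $C\lambda^{-k}p^*\omega_k-q^*\eta$ is pseudoeffective too.

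Consider on $\Gamma$ the number
\[
I_k:=(p^*\omega_k)^r\cdot(q^*\eta_k)^{m-j}\cdot(q^*\eta)^j.
\]
All the factors are nef, so we may replace the factors $q^*\eta$ one at a time. Using $\deg h=\deg f$ we get
\begin{align*}
I_k&\leq(C\lambda^{-k})^j\,(p^*\omega_k)^{r+j}\cdot(q^*\eta_k)^{m-j}\\
&=(C\lambda^{-k})^j(\deg f)^k\,(p^*\omega)^{r+j}\cdot(q^*\eta)^{m-j}.
\end{align*}
On the other hand the volume $c:=\omega^r\cdot F_y$ is positive and independent of $y$, and $\omega_k^r\cdot F_y=d^kc$ by \eqref{eqcycles}. Integration along the fibres of $q$ gives
\[
I_k=d^kc\ \eta_k^{m-j}\cdot\eta^j.
\]
Since $\deg f=d\cdot\deg g$, the lemma follows.
\end{proof}

\begin{proposition}\label{proptorus}
The variety $Y$ is the quotient of a complex torus by a finite group acting freely in codimension one.
\end{proposition}

\begin{proof}
Let $\mu:\tilde Y\to Y$ be a resolution which is an isomorphism over $Y_\reg$.

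\emph{Step 1. The canonical sheaf is torsion and the singularities are canonical.}
Choose $C$ such that $C\mu^*\eta-K_{\tilde Y}$ is pseudoeffective. Applying \eqref{eqcanonical} to $g^k$ we obtain
\[
0\leq(\deg g)^k\,K_Y\cdot\eta^{m-1}\leq K_Y\cdot\eta_k^{m-1}\leq C\,\eta\cdot\eta_k^{m-1}.
\]
By lemma \ref{lemgrowth} this forces $K_Y\cdot\eta^{m-1}=0$.

By theorem \ref{thmou} there is a closed positive current in $c_1(K_{\tilde Y})$. The class $\mu^*\eta$ contains a semipositive form which is positive over $Y_\reg$. Hence the current is supported on the exceptional locus. By the support theorem it is a non-negative combination of exceptional divisors. So $c_1(K_{\tilde Y})$ lies in the rational polyhedral cone spanned by these divisors. Being rational, it is the class of an effective $\Q$-divisor.

Theorem \ref{thmeffective} now gives a divisor $D\in|NK_{\tilde Y}|$ for some $N>0$. Since $D\cdot(\mu^*\eta)^{m-1}=0$, it is exceptional. The corresponding pluricanonical form therefore trivialises the $N$-th reflexive power of the canonical sheaf of $Y$. It has no poles on $\tilde Y$, so $Y$ has canonical singularities. If $m=1$, then $Y$ is an elliptic curve and we are done. Suppose from now on that $m\geq2$.

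\emph{Step 2. The classes $u_k:=(\deg g)^{-k}\eta_k^{m-2}$ tend to zero in $H^{2m-4}(Y,\R)$.}
Let $\tilde\eta$ be a K\"ahler class on $\tilde Y$, and choose $C'$ such that $C'\mu^*\eta-\tilde\eta$ is pseudoeffective. The class $\mu^*u_k$ is represented by a closed positive form of mass
\[
\mu^*u_k\cdot\tilde\eta^2\leq C'\,\mu^*u_k\cdot\mu^*\eta\cdot\tilde\eta\leq C'^2\,u_k\cdot\eta^2.
\]
This tends to zero by lemma \ref{lemgrowth}, so $\mu^*u_k\to0$ in $H^{2m-4}(\tilde Y,\R)$.

To descend this to $Y$ we use the mixed Hodge structure on its cohomology (\cite{Del74}, \cite{Fuj80}). The singularities of $Y$ are rational, so $H^2(Y,\R)$ is a Hodge substructure of $H^2(\tilde Y,\R)$. In particular $\eta_k\in F^1$, and the real classes $u_k$ lie in $F^{m-2}\cap\overline{F^{m-2}}$. The kernel of $\mu^*$ on $H^{2m-4}(Y)$ is $W_{2m-5}$ \cite[Prop.~8.2.5]{Del74}, and
\[
F^{m-2}\cap\overline{F^{m-2}}\cap W_{2m-5}=0.
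\]
Thus $\mu^*$ is injective on a linear subspace containing all the $u_k$. It follows that $u_k\to0$.

\emph{Step 3. Conclusion.}
The map $g$ is quasi-\'etale, so \eqref{eqc2} gives $\tilde c_2(Y)\cdot u_k=\tilde c_2(Y)\cdot\eta^{m-2}$ for all $k$. By step 2 this number is zero, and theorem \ref{thmcgg} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmbase}]
By proposition \ref{proptorus} we have $Y=\C^m/\Pi$, where $\Pi$ is a crystallographic group acting freely in codimension one. Let $\Lambda\subset\Pi$ be the lattice of all translations. Set $T:=\C^m/\Lambda$ and $G:=\Pi/\Lambda$, and let $\rho:\C^m\to Y$ be the quotient map.

\emph{Step 1. Lifting $g$.}
Both $\rho$ and $g$ are unramified coverings over $Y_\reg$. The open sets $U:=\rho^{-1}(Y_\reg)$ and $U':=(g\circ\rho)^{-1}(Y_\reg)$ are complements of analytic subsets of codimension at least two in $\C^m$, so they are simply connected. Hence $\rho:U\to Y_\reg$ and $g\circ\rho:U'\to Y_\reg$ are two universal coverings. We obtain an isomorphism $\hat g:U'\to U$ with $\rho\circ\hat g=g\circ\rho$. By Hartogs' theorem it extends to an automorphism of $\C^m$.

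The group $\Pi$ has index $\deg g$ in the deck group of $g\circ\rho$. So $\hat g\Lambda\hat g^{-1}$ is an abelian subgroup of finite index in $\Pi$. Its elements commute with a sublattice of finite index in $\Lambda$, so they are translations. Thus $\hat g\Lambda\hat g^{-1}\subset\Lambda$, and $\hat g$ descends to an endomorphism $g_T$ of $T$. Like every holomorphic map of tori, it is affine.

\emph{Step 2. The eigenvalues.}
Let $A$ be the linear part of $g_T$. The pull-back of $\eta$ to $T$ is represented by a constant K\"ahler form. Let $\|\cdot\|$ be the associated Hilbert--Schmidt norm. Diagonalising $(A^k)^*\eta$ with respect to $\eta$ shows that
\[
\frac{\eta_k^{m-1}\cdot\eta}{\eta_k^m}=\frac1m\,\|A^{-k}\|^2.
\]
Since $\eta_k^m=(\deg g)^k\eta^m$, lemma \ref{lemgrowth} gives $A^{-k}\to0$. So all the eigenvalues of $A$ have modulus greater than one.
\end{proof}

\section{An application to the structure of $X$}

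It remains to pull back the torus cover and to study the fibres. The idea is that every fibre is a finite image of a general one.

\begin{proof}[Proof of theorem \ref{thmstructure}]
\emph{Step 1. Construction of the cover.}
The space $q^{-1}(Y_\reg)\times_YT$ is \'etale over an open subset of $\Gamma$, hence normal. It is connected because the fibres of $q$ are. Its closure is therefore the unique irreducible component of $\Gamma\times_YT$ dominating $T$. Let $\Gamma'$ be the normalisation of this component and $q':\Gamma'\to T$ the projection, which has connected fibres. The finite map $h\times g_T$ preserves the component, so it induces a finite surjective endomorphism $h'$ of $\Gamma'$ with $q'\circ h'=g_T\circ q'$.

Let
\[
\Gamma'\overset{p'}{\longrightarrow}X'\longrightarrow X
\]
be the Stein factorisation of $\Gamma'\to\Gamma\to X$. The map $p'$ is bimeromorphic. The varieties $\Gamma'$ and $X'$ are finite over $\Gamma$ and $X$, hence K\"ahler. Since $h'$ covers $f$, it maps fibres of $p'$ into fibres of $p'$, so it descends to $X'$.

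The cover $\Gamma'\to\Gamma$ is \'etale outside $q^{-1}(Y\setminus Y_\reg)$. As $q$ is equidimensional, this set has codimension at least two. Moreover $p$ is an isomorphism over the complement of a subset of codimension at least two in $X$. It follows that $X'\to X$ is quasi-\'etale. This proves (1).

\emph{Step 2. The fibres.}
There is a non-empty Zariski open set $T^*\subset T$ over which $q'$ is flat with irreducible, normal and rationally connected fibres. Let $t\in T$ be any point. The set $(g_T^k)^{-1}(t)$ is a coset of $A^{-k}\Lambda/\Lambda$, and $A^{-k}\to0$. So the union of these sets is dense, and we find $k$ and $s\in T^*$ with $g_T^k(s)=t$.

Let $Z\to T$ be the base change of $q'$ by the \'etale map $g_T^k$. The space $Z$ is normal and connected, and its fibre $Z_s$ is isomorphic to $\Gamma'_t$. It suffices to show that $Z\to T$ is flat along $Z_s$ and that $Z_s$ has the stated properties.

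The $T$-morphism
\[
\psi:=(h'^k,q'):\Gamma'\to Z
\]
is finite, hence surjective for dimension reasons. Since $Z$ is normal, the normalised trace splits the inclusion of $\sO_Z$-modules $\sO_Z\to\psi_*\sO_{\Gamma'}$. A direct summand of a flat module is flat, which gives flatness along $Z_s$.

The splitting survives restriction to the fibre. So $\sO_{Z_s}$ is a subring of $\psi_*\sO_{\Gamma'_s}$, and there is an $\sO_{Z_s}$-linear retraction $\varepsilon$ onto it. Thus $Z_s$ is reduced. As a finite image of $\Gamma'_s$, it is irreducible and rationally connected.

To see that $Z_s$ is normal, let $x/y$ be a germ of a meromorphic function which is integral over $\sO_{Z_s}$. The germ $y$ is not a zero divisor in $\psi_*\sO_{\Gamma'_s}$, because $\Gamma'_s\to Z_s$ is a finite map of varieties of the same dimension. Since $\Gamma'_s$ is normal, we have $x=yz$ for a germ $z$ of $\psi_*\sO_{\Gamma'_s}$. Applying the retraction gives $x=y\,\varepsilon(z)$, so $x/y$ is holomorphic. This proves (2).

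\emph{Step 3. Holomorphicity.}
The map $(p',q'):\Gamma'\to X'\times T$ is finite. Hence $p'$ is an isomorphism as soon as $q'$ is constant on the fibres of $p'$. In that case $p$ is finite as well, so it is an isomorphism by Zariski's main theorem, and $\pi=q\circ p^{-1}$ is an equidimensional morphism.

By Hironaka's Chow lemma there is a projective resolution $\sigma:\hat X\to X'$ which factors through $\Gamma'$. We must show that the induced map $\hat X\to T$ is constant on the fibres of $\sigma$. These fibres are connected and projective, so this is clear if $T$ contains no compact curve.

If $X$ is klt, so is its quasi-\'etale cover $X'$. Then $X'$ has rational singularities, and the exponential sequence gives $R^1\sigma_*\mathbb{Z}=0$. On a neighbourhood of a fibre of $\sigma$ the map to $T$ therefore lifts to $\C^m$, so it is constant on that fibre. This proves (3).
\end{proof}

\begin{proof}[Proof of corollary \ref{corpi1}]
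The preimage of $X_\reg$ in $X'$ is a connected finite \'etale cover of $X_\reg$, so its fundamental group is finite. It is a Zariski open subset of some resolution $\hat X$ of $X'$, so $\pi_1(\hat X)$ is finite too. The dominant map $\hat X\dashrightarrow T$ is holomorphic because $\hat X$ is smooth. Hence $T$ is a point and $X$ is rationally connected. A rationally connected compact K\"ahler manifold has no holomorphic $2$-forms and is therefore projective, so $X$ is Moishezon.
\end{proof}

{\bf Remark.} Some hypothesis is needed in theorem \ref{thmstructure}(3). Let $L$ be a symmetric ample line bundle on an elliptic curve $E$, and consider the cone
\[
X:=\operatorname{Proj}\Big(\bigoplus_{k\geq0}H^0(E,L^k)\Big)[z].
\]
Since $[2]^*L\simeq L^4$, the rule $s\mapsto[2]^*s$, $z\mapsto z^4$ defines an endomorphism $f$ with $f^*\sO_X(1)\simeq\sO_X(4)$. Here $Y=T=E$, and $\pi$ is not defined at the vertex.

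\end{document}
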